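\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\un}{\mathbf 1}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Symplectic symmetries and KP tau-functions]
{Symplectic symmetries of the generalized WDVV equations and multi-component KP tau-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

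\begin{abstract}
Feigin, van de Leur and Shadrin identified, in genus zero and without descendants, the infinitesimal actions of the twisted loop group defined by Givental and by van de Leur. We extend the identification to the whole infinite symplectic group, that is, to the multi-component CKP hierarchy with no reduction imposed, in all genera and with all descendants. In genus zero the construction produces exactly the semisimple solutions of the generalized WDVV equations of Marshakov, Mironov and Morozov. We parametrize all such solutions, both formal and holomorphic. The potentials of all genera together determine the KP tau-function up to a finite group.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Givental \cite{G1,G2} constructed higher genus potentials for semisimple Frobenius manifolds by letting the twisted loop group of $GL(n)$ act on a product of $n$ Kontsevich--Witten tau-functions. Y.-P.~Lee \cite{Lee} wrote down the corresponding Lie algebra action, and Teleman \cite{T} showed that the construction accounts for all semisimple cohomological field theories.

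The same group acts on solutions of a reduction of the $n$-component KP hierarchy, and van de Leur \cite{vdL} turned these solutions into Frobenius manifolds. Feigin, van de Leur and Shadrin \cite[Theorem 4.4]{FLS} proved that the two infinitesimal actions agree on genus zero potentials without descendants. Buryak and Shadrin \cite{BS} added the action on rotation coefficients. Shadrin and Zvonkine \cite{SZ} proved an analogue for the untwisted loop group, whose action on flat F-manifolds is developed in \cite{ABLR}. These results all concern loop groups. A different link with multi-component KP, in which the descendant variables of particular Frobenius manifolds serve as KP times, is studied in \cite{CLS}.

Both actions are restrictions of actions of a much larger group. Givental's quantization applies to every infinitesimal symplectic transformation of $H=\C^n((\zeta))$, and the group $\Sp(H)$ acts on solutions of the unreduced $n$-component KP hierarchy of type C. The proof in \cite{FLS} does not reach this group: it rests on the identity $\Psi(-z)^t\Psi(z)=\mathrm{Id}$ for the wave function, which fails in general. Nor should one expect a Frobenius manifold any more.

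We show that the two actions nevertheless agree on the whole symplectic group. The place of the WDVV equation is taken by the \emph{generalized WDVV equations} of Seiberg--Witten theory \cite{MMM},
\begin{equation}\label{gwdvv}
F_{(i)}\,\eta^{-1}F_{(j)}=F_{(j)}\,\eta^{-1}F_{(i)},\qquad
F_{(i)}=\Bigl(\frac{\pa^3F}{\pa y_i\pa y_k\pa y_l}\Bigr)_{k,l=1}^n .
\end{equation}
Here $\eta$ is an invertible linear combination of the $F_{(k)}$, which is not required to be constant. A solution is \emph{semisimple} if the algebra with structure matrices $\eta^{-1}F_{(i)}$ is semisimple at the origin.

\subsection*{The content of the paper}

Let $A\in\Sp(H)$ have a tau-function that does not vanish at the origin. From the KP tau-function and wave functions of $A$ we build potentials $F_g(A)$ and a partition function $Z(A)=\exp\sum_g\hbar^{g-1}F_g(A)$. For a loop $A$, the potential $F_0(A)$ restricts to van de Leur's. We prove three statements.

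\smallskip
\emph{The actions coincide} (Theorem \ref{main}). For every $a\in\spl(H)$, with Givental operator $\widehat a$,
\[
\frac{\pa}{\pa\ve}Z(A\exp(\ve a))\Big|_{\ve=0}=\widehat a\,Z(A).
\]
Moreover, $Z(A)$ is the Givental transform by $A$ of the product of Kontsevich--Witten tau-functions.

\smallskip
\emph{The genus zero orbit consists of all semisimple solutions of \eqref{gwdvv}} (Theorems \ref{orbit} and \ref{conv}, Corollary \ref{corwdvv}). Explicitly, take power series $B^{ij}(u,v)=B^{ji}(v,u)$ with $B^{ii}=0$, and $\varphi_{ij}(u)$ with $\varphi_{ij}(0)=0$. Put $f^i(u)=y_i-u+\sum_j\varphi_{ij}(u)y_j$, solve the linear equation
\begin{equation}\label{glm}
g^i(u)=f^i(u)+\sum_j\int_0^{x_j}B^{ij}(u,v)\,g^j(v)\,dv,
\end{equation}
and set
\begin{equation}\label{glmF}
F(y)=\frac12\sum_i\int_0^{x_i}f^i(u)g^i(u)\,du,\quad\text{where $x=x(y)$ solves } g^i(x_i)=0 .
\end{equation}
Every semisimple solution starting with $\frac16\sum y_i^3$ is obtained exactly once, and it converges if and only if $B$ and $\varphi$ do. Thus the orbit depends on $\binom n2$ functions of two variables, whereas a loop depends on functions of one variable.

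\smallskip
\emph{No information is lost in higher genus} (Theorem \ref{torelli}). The normalized partition function, known only up to linear changes of variables, determines the KP tau-function up to a group of order $3^nn!$. The genus zero potential alone does not.

\smallskip
Several ingredients are known. Our formula for $F_0$ is a hodograph formula of the kind used by Tsarev, Dubrovin and Krichever \cite{Ts,D,Kr}. For loops, the formulas for $F_g$, $g\ge1$, reduce to Givental's \cite{G1,G2}, and we use the string equation as he does. The exponent $-\frac12$ of the tau-function reflects the classical relation between the metaplectic and fermionic cocycles \cite{Se}. Transforms of Kontsevich--Witten tau-functions by symplectic maps other than loops occur in topological recursion \cite{DOSS,KS}. The covariance of \eqref{gwdvv} under the finite-dimensional group $\Sp(2n)$ is due to de Wit and Marshakov \cite{dWM}, and \eqref{glm} is a form of the dressing equation for the Darboux system \cite{Z}. To our knowledge, the three statements above are new. We treat only semisimple potentials, and we characterize the orbit intrinsically only in genus zero.

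Section 1 attaches KP data to a symplectic transformation. Section 2 recalls the Givental operators and defines $Z(A)$. In Section 3 we differentiate the KP data along $\spl(H)$, and in Section 4 we deduce the main theorem. Sections 5 and 6 prove the second and the third statement.

\section{Symplectic transformations and semi-infinite forms}

\subsection{The big cell}
Let $H=\C^n((\zeta))$, $z=\zeta^{-1}$, $H_+=\C^n[[\zeta]]$ and $H_-=z\C^n[z]$. We write a vector of $H$ as
\[
(q,p)=\sum_{d\ge0}q_d\zeta^d+\sum_{d\ge0}p_d(-\zeta)^{-d-1},
\]
and put $p\cdot q=\sum_{d,i}p^i_dq^i_d$ and $\un=(1,\dots,1)^t$. The symplectic form is $p\cdot q'-p'\cdot q$. Let $\Sp(H)$ be the group of $\zeta$-adically continuous symplectic automorphisms, and let $\spl(H)$ be the corresponding Lie algebra. In block form, an element of $\spl(H)$ is
\begin{equation}\label{a}
a=\mat{\al}{\beta}{\sigma}{-\al^t},\qquad \beta^t=\beta,\quad\sigma^t=\sigma .
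\end{equation}
Continuity means that $\sigma$ and each row of $\al$ have finitely many nonzero entries; it puts no condition on $\beta$. The entries of a block $M$ are denoted by $M^{ij}_{kl}$, where $1\le i,j\le n$ and $k,l\ge0$. The twisted loops are the elements that commute with $z$.

An element $Y\in\Sp(H)$ lies in the \emph{big cell} if its block $H_-\to H_-$ is invertible. It then factors uniquely as
\begin{equation}\label{gauss}
Y=UML,\qquad U=\mat1B01,\quad M=\mat D00{D^{-t}},\quad L=\mat10{-\Om}1,
\end{equation}
where $D^{-t}=(D^t)^{-1}$. The matrices $B$ and $\Om$ are symmetric, because their graphs $YH_-$ and $Y^{-1}H_+$ are Lagrangian. Note that
\begin{equation}\label{graph}
Y(q,\Om q)=(Dq,0).
\end{equation}
The same factorization exists for a formal family whose value at the origin lies in the big cell.

\subsection{Tau-functions and wave functions}
We use the semi-infinite wedge space of \cite{KvdL}, completed in energy, with the vacuum $|0\ket$ equal to the wedge product of the monomial basis of $H_-$. (The vacuum of \cite{FLS} corresponds to $\zeta H_-$. For loops this makes no difference.) A vector $v$ and a functional $\xi$ define wedging and contracting operators with $\psi_\xi\psi_v+\psi_v\psi_\xi=\xi(v)$. We have $\psi_v|0\ket=0$ for $v\in H_-$ and $\bra0|\psi_v=0$ for $v\in H_+$.

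Let $v_\mu\in H_+$ and $w_\mu\in H_-$ be the vectors dual to the coordinates $q_\mu$ and $p_\mu$, where $\mu=(d,i)$. The element \eqref{a} acts by a normally ordered bilinear operator $\rho(a)$, and
\begin{equation}\label{rho}
\rho(a)|0\ket=\sum\beta_{\mu\nu}\psi_{v_\mu}\psi_{p_\nu}|0\ket,\qquad
\bra0|\rho(a)=\bra0|\sum\sigma_{\mu\nu}\psi_{w_\mu}\psi_{q_\nu}.
\end{equation}

Fix $A$ in the big cell. Lift its two unipotent factors by exponentiating $\rho$, and lift its middle factor so that the vacuum is fixed. The product $\tilde A$ satisfies $\tilde A\psi_v=\psi_{Av}\tilde A$ and $\bra0|\tilde A|0\ket=1$. The bosonic image of $\tilde A|0\ket$ is a tau-function of the $n$-component KP hierarchy \cite{KvdL}. It carries the same information as the Lagrangian subspace $AH_-$, that is, as the factor $B$ of $A$. Tau-functions of Lagrangian subspaces are said to be of type C \cite{DJKM}, and each of them with value $1$ at the origin arises in this way.

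Put $z_i=zE_{ii}\in\spl(H)$. The first KP times $x=(x_1,\dots,x_n)$ act by $\Gamma(x)=\exp\sum x_iz_i$ and $\Gamma_+(x)=\exp\sum x_i\rho(z_i)$. Set
\[
Y=\Gamma(x)A,\qquad\tilde Y=\Gamma_+(x)\tilde A,\qquad\tau(x)=\bra0|\tilde Y|0\ket,
\]
and let $B(x)$, $D(x)$, $\Om(x)$ be the factors of $Y$.

\begin{prop}\label{ferm}
We have
\begin{gather*}
\tau D_{\mu\nu}=\bra0|\psi_{q_\mu}\tilde Y\psi_{v_\nu}|0\ket,\qquad
\tau\Om_{\mu\nu}=\bra0|\tilde Y\psi_{p_\mu}\psi_{v_\nu}|0\ket,\\
\tau B_{\mu\nu}=\bra0|\psi_{w_\nu}\psi_{q_\mu}\tilde Y|0\ket .
\end{gather*}
\end{prop}
\begin{proof}
Let $v=v_\nu$. By \eqref{graph}, $\tilde Y(\psi_v+\psi_{\Om v})=\psi_{Dv}\tilde Y$. Placing this between $\bra0|\psi_{q_\mu}$ and $|0\ket$ gives the first formula. Placing it between $\bra0|$ and $\psi_{p_\mu}|0\ket$ gives the second. For $w=w_\nu$ we have $w+Bw\in YH_-$, so $(\psi_w+\psi_{Bw})\tilde Y|0\ket=0$. Applying $\bra0|\psi_{q_\mu}$ gives the third.
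\end{proof}

In particular, $\Psi(z)=\sum_l\Psi_lz^l$ with $\Psi_l=D_{0l}$ is the modified wave function of \cite{vdL,FLS}. We write
\[
\Psi^iq=(Dq)^i_0,\qquad h_i=(Dq)^i_1 .
\]

\section{Givental operators and the KP potentials}

\subsection{Quadratic Hamiltonians}
Let $\na=\pa/\pa q$. The Givental operator of the element \eqref{a} is
\begin{equation}\label{hat}
\widehat a=(\al q)\cdot\na+\frac\hbar2\,\na\cdot\beta\na-\frac1{2\hbar}\,q\cdot\sigma q .
\end{equation}
Commutation with $\widehat a$ multiplies the column $(q,\hbar\na)$ by $a$. Hence $[\widehat a,\widehat b]+\widehat{[a,b]}$ is a constant. For a loop $a=\sum a_l\zeta^l$ we have
\[
\al_{kl}=a_{k-l},\qquad\beta_{kl}=(-1)^{l+1}a_{k+l+1},\qquad\sigma_{kl}=(-1)^{k+1}a_{-k-l-1},
\]
and the substitution $q=t-\un\zeta$ turns \eqref{hat} into the operators of Y.-P.~Lee, as written in \cite[Section 2.1]{FLS}.

Functions of $q$ are expanded in $t=q-q^*$ at a base point $q^*$. Throughout the paper, each homogeneous component of a formal series is a polynomial. Let $\mathcal F$ be the ring of series $\sum_{j\ge j_0}f_j$ with $f_j\in\C[t,\hbar^{\pm1}]$ of degree $j$, where $\deg t^i_d=1$ and $\deg\hbar=2$. The operators \eqref{hat} act on $\mathcal F$, and on $e^{Q/\hbar}\mathcal F$ for any quadratic polynomial $Q$.

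Let $Z^\circ=\exp\sum\hbar^{g-1}F^\circ_g$ be the product of $n$ Kontsevich--Witten tau-functions, in the variables $q=t-\un\zeta$. The dilaton equation and the dimension constraint give the following standard facts. The function $F^\circ_g+\frac{\delta_{g1}}{24}\sum\log(-q^i_1)$ is a power series in $q_0$ whose coefficients are polynomials in $1/q_1^i$ and $q_2,q_3,\dots$. The function $F^\circ_0$ is homogeneous of degree $2$ and vanishes to third order along $q_0=0$. Thus $Z^\circ$ defines an element of $\mathcal F$ at any base point $c$ with
\begin{equation}\label{adm}
c_0=0,\qquad c^i_1\ne0\quad(1\le i\le n).
\end{equation}
The string equations read $\widehat z_iZ^\circ=0$.

For a symmetric matrix $B$ put
\[
Z_B=\exp\Bigl(\frac\hbar2\na\cdot B\na\Bigr)Z^\circ=\exp\sum_{g\ge0}\hbar^{g-1}G_g(B;q).
\]
By Wick's formula, $G_g$ is a sum over connected graphs of total genus $g$, with $B$ on the edges and derivatives of the $F^\circ_{g'}$ at the vertices. At $q_0=0$ the genus zero vertices of valence at most two vanish, so only finitely many graphs remain. There we have
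\begin{equation}\label{Gat0}
G_0=0,\qquad G_1=-\frac1{24}\sum_i\log(-q^i_1),
\end{equation}
and for $g\ge2$ the function $G_g$ is a universal polynomial in the entries of $B$, in $1/q_1^i$ and in $q_2,q_3,\dots$.

\subsection{Potentials of a KP solution}
Write $\pa_i=\pa/\pa x_i$. The blocks of $z_i$ are given by $(\al_iq)^j_d=\delta_{ij}q^i_{d+1}$, $\beta_i=0$ and $q\cdot\sigma_iq=-(q^i_0)^2$.

\begin{prop}\label{xder}
We have
\begin{align*}
\pa_iB&=\al_iB+B\al_i^t-B\sigma_iB,&\pa_iD&=(\al_i-B\sigma_i)D,\\
\pa_i\Om&=-D^t\sigma_iD,&\pa_i\log\tau&=\tr(\sigma_iB).
\end{align*}
In particular,
\begin{equation}\label{lin}
q\cdot(\pa_i\Om)q=(\Psi^iq)^2,\qquad\pa_j\Psi^iq=\delta_{ij}h_i+B^{ij}_{00}\Psi^jq .
\end{equation}
\end{prop}
\begin{proof}
The equation $\pa_iY=z_iY$ gives
\[
U^{-1}\pa_iU+(\pa_iM)M^{-1}+M(\pa_iL)L^{-1}M^{-1}=U^{-1}z_iU .
\]
The three terms on the left are strictly upper triangular, diagonal and strictly lower triangular. The right-hand side equals
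\[
\mat{\al_i-B\sigma_i}{\al_iB+B\al_i^t-B\sigma_iB}{\sigma_i}{\sigma_iB-\al_i^t}.
\]
Comparing blocks gives the first three formulas. The fourth follows from $\pa_i\tau=\bra0|\rho(z_i)\tilde Y|0\ket$, \eqref{rho} and Proposition \ref{ferm}.
\end{proof}

Call a base point $q^*$ \emph{admissible} if $c=D(0)q^*$ satisfies \eqref{adm}. By \eqref{lin}, the system
\begin{equation}\label{hodo}
\Psi^i(x)\,q=0,\qquad i=1,\dots,n,
\end{equation}
has Jacobian matrix $\operatorname{diag}(c^i_1)$ at $(x,q)=(0,q^*)$. It therefore has a unique formal solution $x(q)$ with $x(q^*)=0$. We define the \emph{KP potentials} of $A$ by
\begin{equation}\label{Fg}
\begin{aligned}
F_0(A)&=\tfrac12\,q\cdot\Om q,\\
F_1(A)&=-\tfrac12\log\tau-\tfrac1{24}\textstyle\sum_i\log(-h_i),\\
F_g(A)&=G_g(B;Dq),\qquad g\ge2,
\end{aligned}
\end{equation}
all evaluated at $x=x(q)$. We put $Z(A)=\exp\sum\hbar^{g-1}F_g(A)$.

\begin{prop}\label{third}
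The gradient of $F_0(A)$ is $\Om q$, its Hessian is $\Om$, and its third differential is
\[
d^3F_0(A)=-\sum_{i=1}^n\frac{(\Psi^idq)^3}{h_i},
\]
all at $x=x(q)$.
\end{prop}
\begin{proof}
By \eqref{lin} and \eqref{hodo}, $(\pa_i\Om)q=0$ at $x=x(q)$. This gives the first two claims. Differentiating \eqref{hodo} gives $dx_i=-\Psi^idq/h_i$, and the third claim follows from \eqref{lin}.
\end{proof}

\begin{rem}\label{loop}
Let $A=\mathrm{Id}+O(\zeta)$ be a twisted loop and $q^*=-\un\zeta$. Then $Y=P(\zeta)\Psi(z)$ with $P=\mathrm{Id}+O(\zeta)$, and $\Psi(-z)^t\Psi(z)=\mathrm{Id}$. Define $\theta^{(d)}=\Psi_d^t\Psi_0\un$. The vector $-\zeta\Psi(z)^{-1}\Psi_0\un$ has coordinates $q=\theta^{(1)}-\un\zeta$ and $p_d=\theta^{(d+2)}$, and $Y$ maps it into $\zeta H_+$. Hence $p=\Om q$ and \eqref{hodo} holds, so
\[
F_0(A)\big|_{q=\theta^{(1)}-\un\zeta}=\tfrac12\bigl(\theta^{(1)}\cdot\theta^{(2)}-\un\cdot\theta^{(3)}\bigr).
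\]
This is van de Leur's potential in its flat coordinates $\theta^{(1)}$.
\end{rem}

\section{Derivatives of the KP data along the symplectic algebra}

Let $a$ be as in \eqref{a} and let $\ve$ be a formal variable. Replace $Y$ by $Y\exp(\ve a)$ and $\tilde Y$ by $\tilde Y\exp(\ve\rho(a))$, keeping the base point $q^*$. All the preceding constructions are valid over $\C[[\ve]]$. A dot denotes the derivative in $\ve$ at fixed $x$.

\begin{thm}\label{eder}
For every $a\in\spl(H)$,
\begin{align*}
\dot B&=D\beta D^t,&\dot D&=D(\al+\beta\Om),\\
\dot\Om&=\Om\al+\al^t\Om+\Om\beta\Om-\sigma,&\dot\tau/\tau&=-\tr(\beta\Om).
\end{align*}
\end{thm}
\begin{proof}
The equation $\dot Y=Ya$ gives
\[
M^{-1}U^{-1}\dot UM+M^{-1}\dot M+\dot LL^{-1}=LaL^{-1},
\]
and the right-hand side equals
\[
\mat{\al+\beta\Om}{\beta}{\sigma-\Om\al-\al^t\Om-\Om\beta\Om}{-\al^t-\Om\beta}.
\]
Comparing blocks gives the first three formulas. The last follows from $\dot\tau=\bra0|\tilde Y\rho(a)|0\ket$, \eqref{rho} and Proposition \ref{ferm}. The trace is defined because each Taylor coefficient of $\Om$ has finitely many nonzero entries.
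\end{proof}

\begin{rem}
For loops, $\Om_{kl}=\sum_{j=0}^k(-1)^j\Psi^t_{k-j}\Psi_{l+1+j}$. The formula for $\dot D_{0l}$ then becomes the derivative formula of \cite[Section 3]{FLS}, and the formula for $\dot B_{00}$ becomes that of \cite{BS}.
\end{rem}

\section{The main theorem}

Treat $x$ as independent of $q$, and consider
\[
N=\tau^{-1/2}\,e^{q\cdot\Om q/2\hbar}\,Z_B(Dq).
\]
Here $\tau,\Om,B,D$ depend on $(x,\ve)$, and $Z_B$ is expanded at $c=D(0)q^*$. Thus $N$ lies in $e^{q\cdot\Om(0)q/2\hbar}\mathcal F[[x,\ve]]$.

\begin{prop}\label{Nx}
The series $N$ does not depend on $x$.
\end{prop}
\begin{proof}
Conjugation by $\exp(\frac\hbar2\na\cdot B\na)$ replaces $q$ by $q+\hbar B\na$. So the string equation $\widehat z_iZ^\circ=0$ becomes $\mathcal D_iZ_B=0$, where
\[
\mathcal D_i=\bigl((\al_i-B\sigma_i)q\bigr)\cdot\na
+\frac\hbar2\na\cdot(\al_iB+B\al_i^t-B\sigma_iB)\na
-\frac{q\cdot\sigma_iq}{2\hbar}-\frac12\tr(\sigma_iB).
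\]
By Proposition \ref{xder}, these four terms are the contributions to $\pa_iN$ of $D$, $B$, $\Om$ and $\tau$, in this order. Therefore
\[
\pa_iN=\tau^{-1/2}e^{q\cdot\Om q/2\hbar}(\mathcal D_iZ_B)(Dq)=0.\qedhere
\]
\end{proof}

\begin{prop}\label{Ne}
We have $\dot N=\widehat aN$.
\end{prop}
\begin{proof}
Put $X(q)=Z_B(Dq)$. The formulas for $\dot D$ and $\dot B$ in Theorem \ref{eder} give
\[
\dot X=\bigl((\al+\beta\Om)q\bigr)\cdot\na X+\frac\hbar2\na\cdot\beta\na X .
\]
On the other hand, $e^{-q\cdot\Om q/2\hbar}\,\widehat a\,e^{q\cdot\Om q/2\hbar}$ is obtained from $\widehat a$ by replacing $\na$ with $\na+\Om q/\hbar$. It equals
\[
\bigl((\al+\beta\Om)q\bigr)\cdot\na+\frac\hbar2\na\cdot\beta\na
+\frac{q\cdot(\Om\al+\al^t\Om+\Om\beta\Om-\sigma)q}{2\hbar}+\frac12\tr(\beta\Om).
\]
By Theorem \ref{eder}, the last two terms form the logarithmic derivative of $\tau^{-1/2}e^{q\cdot\Om q/2\hbar}$.
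\end{proof}

\begin{thm}\label{main}
Let $A\in\Sp(H)$ lie in the big cell and let $q^*$ be admissible. Then the KP partition function \eqref{Fg} is the Givental transform of $Z^\circ$ by $A$:
\begin{equation}\label{finite}
Z(A)(q)=e^{q\cdot\Om(0)q/2\hbar}\,\Bigl(e^{\frac\hbar2\na\cdot B(0)\na}Z^\circ\Bigr)\bigl(D(0)q\bigr).
\end{equation}
For every $a\in\spl(H)$,
\begin{equation}\label{infin}
Z(A\exp(\ve a))=\exp(\ve\widehat a)\,Z(A).
\end{equation}
\end{thm}
\begin{proof}
The coefficient of $\hbar^{g-1}$ in $\log N$ is
\[
G_g(B;Dq)+\tfrac12\delta_{g0}\,q\cdot\Om q-\tfrac12\delta_{g1}\log\tau .
\]
It is a formal series in $t$, $x$ and $\ve$, and by Proposition \ref{Nx} it is independent of $x$. Substitute $x=x(q)$. Then $(Dq)_0=0$, and by \eqref{Gat0} we obtain the potentials \eqref{Fg}. Hence $N=Z(A\exp(\ve a))$. Setting $x=0$ and $\ve=0$ in $N$ gives \eqref{finite}, and Proposition \ref{Ne} gives \eqref{infin}.
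\end{proof}

Take $A$ and $a$ to be loops, keep the genus zero part of \eqref{infin} to first order in $\ve$, and set the descendants to zero. By Remark \ref{loop}, the result is the identity of \cite{FLS}. Infinite series in $z$, which are allowed for $a$ there, are treated term by term.

\section{The genus zero orbit}

\subsection{Series of rank $n$}
Let $F$ be a formal series in finitely or countably many variables $y$. We say that $F$ has \emph{rank $n$} if
\[
d^3F=\ell_1^3+\dots+\ell_n^3
\]
for some formal one-forms $\ell_i$ that are linearly independent at the origin. We then write $\ell_i(0)=d\la_i$ with linear forms $\la_i$. By Proposition \ref{third}, every $F_0(A)$ has rank $n$. Terms of degree at most two play no role, and we discard them.

In $n$ variables, the series of rank $n$ are exactly the semisimple solutions of \eqref{gwdvv}. Indeed, if $F$ has rank $n$, the bilinear forms $F_{(i)}$ are simultaneously diagonal in the frame dual to the $\ell_i$. This gives \eqref{gwdvv} and semisimplicity. Conversely, \eqref{gwdvv} says that $\eta(XX',X'')=d^3F(X,X',X'')$ defines a commutative associative unital product. If it is semisimple at the origin, its primitive idempotents lift to a formal frame, in which $d^3F$ is diagonal and nondegenerate. If $F$ converges, so does this frame, and so do the $\ell_i$.

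\begin{lem}\label{jet}
Let $F$ and $F'$ have rank $n$, with the same $\la_i$, and suppose that they agree in degrees less than $m$, where $m\ge4$. Then the part of $F-F'$ of degree $m$ can be written uniquely as
\begin{equation}\label{free}
\sum_i\mu_i\la_i^{m-1}+\sum_{i<j}\ \sum_{k+l=m-4}b^{ij}_{kl}\,\la_i^{k+2}\la_j^{l+2},
\end{equation}
with linear forms $\mu_i$ and constants $b^{ij}_{kl}$.
\end{lem}
\begin{proof}
Choose coordinates with $y_i=\la_i$ for $i\le n$, and let $f$ be the part in question. If $\ell=\ell'$, then $f=0$. Otherwise let $(\omega_i)$ be the lowest order part of $(\ell_i-\ell_i')$. The cubic monomials $dy_i^2\,dy_s$ with $i\le n$ are pairwise distinct. So $3\sum dy_i^2\,\omega_i$ is nonzero, and it is the lowest order part of $d^3(F-F')$. Hence $d^3f$ is either zero or equal to this expression.

It follows that every cubic divisor of every monomial of $f$ is divisible by some $y_i^2$ with $i\le n$. Such a monomial involves at most two variables, and it has degree at most one in the variables $y_s$, $s>n$. So it is either $y_i^{m-1}y_s$, with $i\le n$ and $s$ arbitrary, or $y_i^{k+2}y_j^{l+2}$, with $i<j\le n$. These monomials are pairwise distinct.
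\end{proof}

In the rest of the paper $B$ is a constant symmetric matrix, $U_B$ is the corresponding unipotent element in \eqref{gauss}, and $Z_B$ is expanded at $-\un\zeta$. By \eqref{finite}, $F_0(U_B)=G_0(B;\cdot)$.

\begin{thm}\label{orbit}
Let $F$ have rank $n$, and fix the forms $\la_i$. There are a unique symmetric matrix $B$ with $B^{ii}=0$ for all $i$, and a unique family of linear forms $\iota^i_d(y)$ with $\iota^i_0=\la_i$, such that
\[
F(y)=F_0(U_B)(\iota y-\un\zeta),\qquad\iota y=\sum_{d\ge0}\iota_d(y)\zeta^d .
\]
Conversely, every such pair $(B,\iota)$ gives a series of rank $n$.
\end{thm}
\begin{proof}
Put $F'=F_0(U_B)(\iota y-\un\zeta)$. At the base point $D=1$ and $h_i=-1$. So by Proposition \ref{third}, $F'$ has rank $n$, with the prescribed $\la_i$.

Give the parameter $\iota_d$ weight $d$ and the parameter $B_{kl}$ weight $k+l+1$. By Wick's formula, the part of $F'$ of degree $m$ is a sum over trees with $m$ leaves. At a vertex of valence $r$ the descendant indices add up to $r-3$. Summing over the vertices shows that every tree has total weight $m-3$.

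Let $m\ge4$. A tree containing a parameter of weight $m-3$ contains no other parameter of positive weight. Since $\bra\tau_d\tau_0^{d+2}\ket_0=1$, the part of $F'$ of degree $m$ equals
\begin{equation}\label{tri}
\sum_i\frac{\iota^i_{m-3}\,\la_i^{m-1}}{(m-1)!}
+\sum_{i<j}\ \sum_{k+l=m-4}\frac{B^{ij}_{kl}\,\la_i^{k+2}\la_j^{l+2}}{(k+2)!\,(l+2)!}
\end{equation}
plus a polynomial in the parameters of smaller weight.

The series $F$ and $F'$ agree in degree $3$. Suppose that the parameters of weight less than $m-3$ have been chosen so that they agree in degrees less than $m$. By Lemma \ref{jet} and \eqref{tri}, exactly one choice of the parameters of weight $m-3$ makes them agree in degree $m$. Induction on $m$ completes the proof.
\end{proof}

\begin{cor}\label{corwdvv}
Every semisimple formal solution of \eqref{gwdvv} is the restriction of some $F_0(A)$ to the small phase space $q=y-\un\zeta$. For a solution with cubic part $\frac16\sum y_i^3$, the coefficients of the monomials of degree at least $4$ in at most two variables can be prescribed arbitrarily, and they determine the solution.
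\end{cor}
\begin{proof}
Let $Dq=\iota q_0+\sum_{d\ge1}q_d\zeta^d$. This is a continuous automorphism of $H_+$ that fixes $\un\zeta$. By \eqref{finite}, the element $A=U_B\operatorname{diag}(D,D^{-t})$ has the required property. The second claim follows from \eqref{tri}.
\end{proof}

For example, when $n=2$, every power series whose cubic part has nonzero discriminant is obtained.

\subsection{An integral formula and convergence}
Identify $q\in H_+$ with the $n$ series $q^i(u)=\sum q^i_du^d/d!$, and $B$ with the kernel $B^{ij}(u,v)=\sum B^{ij}_{kl}u^kv^l/(k!\,l!)$. In $n$ variables, with $\la_i=y_i$, the vector $f=\iota y-\un\zeta$ becomes $f^i(u)=y_i-u+\sum_j\varphi_{ij}(u)y_j$, with $\varphi_{ij}(0)=0$.

\begin{thm}\label{conv}
Formulas \eqref{glm} and \eqref{glmF} define a bijection between the pairs $(B,\varphi)$ with $B^{ii}=0$ and the semisimple formal solutions of \eqref{gwdvv} starting with $\frac16\sum y_i^3$. The solution converges if and only if all $B^{ij}(u,v)$ and $\varphi_{ij}(u)$ converge.
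\end{thm}
\begin{proof}
For $A=\mathrm{Id}$ we have $\Psi^iq=q^i(x_i)$. By \eqref{lin}, the corresponding matrix $\Om^\circ$ is given by $q\cdot\Om^\circ q=\sum_i\int_0^{x_i}q^i(u)^2du$. Now let $A=U_B$, $p=\Om f$ and $g=f+Bp$. By \eqref{graph}, $\Gamma(x)(g,p)=(Df,0)$. Hence $p=\Om^\circ g$ and $\Psi^if=g^i(x_i)$. The relation $g=f+B\Om^\circ g$ is \eqref{glm}, and the definition of $F_0(U_B)$ is \eqref{glmF}. The first claim is therefore Theorem \ref{orbit}.

If $B$ and $\varphi$ converge, the Neumann series of \eqref{glm} converges for small $x$. The implicit function theorem then shows that $F$ converges.

Conversely, suppose that $F$ converges. The map $y\mapsto x(y)$ is a formal change of coordinates. The holomorphic forms $\ell_i$ are formal multiples of $dx_i$, hence integrable. Choose holomorphic coordinates $w_i$, centered at the origin, with $dw_i$ proportional to $\ell_i$. Then $x_i$ is a formal series in $w_i$ alone.

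Consider the quadratic polynomial $\Pi(x;y)=f\cdot\Om(x)f$ in $y$. By Proposition \ref{third}, it is twice the second order Taylor polynomial of $F$ at the point with coordinates $x$. So it is holomorphic in $w$. On the $i$-th axis we have $g^i=f^i$, because $B^{ii}=0$, and therefore $\Pi(x;0)=x_i^3/3$ there. It follows that $x_i$ is holomorphic in $w_i$, and that $\Pi$ is holomorphic in $x$.

The function $\phi_i=g^i(x_i)$ is affine in $y$, equals $y_i$ at $x=0$, and satisfies $\phi_i^2=\pa_i\Pi$. Hence it is holomorphic. On the $i$-th axis $\phi_i=f^i(x_i)$, so $\varphi$ converges.

It remains to recover $B$. Let $R^{ij}(u,v)$ be the resolvent kernel of \eqref{glm}, a formal series in $u$, $v$ and $x$. Differentiating the Neumann series in an endpoint gives
\[
\pa_kg^i(u)=R^{ik}(u,x_k)\,g^k(x_k),\qquad
\pa_kR^{ij}(u,v)=R^{ik}(u,x_k)R^{kj}(x_k,v).
\]
Fix $i\ne j$ and put $\gamma=R^{ij}(x_i,x_j)=R^{ji}(x_j,x_i)$. Then $\pa_j\phi_i=\gamma\phi_j$, so $\gamma$ is holomorphic. Restrict to the $(x_i,x_j)$-plane and put $r=R^{ij}(u,x_j)$, $s=R^{ii}(u,x_i)$. We get
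\[
\pa_ir=\gamma s,\qquad\pa_js=\gamma r,\qquad r|_{x_i=u}=\gamma(u,x_j),\qquad s|_{x_j=0}=0,
\]
where the last equality uses $B^{ii}=0$. This linear Goursat problem has holomorphic data. Successive approximations show that its formal solution is unique and converges in $(u,x_i,x_j)$. Finally, $B^{jj}=0$ gives $r|_{x_i=0}=B^{ij}(u,x_j)$.
\end{proof}

\section{Recovering the tau-function}

Every $A$ in the big cell has exactly one base point with $D(0)q^*=-\un\zeta$. We call the expansion of $Z(A)$ at this point \emph{normalized}. In this section we regard $Z_B$ as a series in $t=q+\un\zeta$. By \eqref{finite}, the normalized partition function is $Z_{B(0)}(D(0)t)$, up to genus zero terms of degree at most two. The KP tau-function of $A$ is equivalent to $B(0)$. By Theorem \ref{orbit}, genus zero alone cannot recover $B(0)$, because the diagonal blocks $B^{ii}$ can always be removed. We show that all genera together do recover it.

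We use two known results. For $m\ge-1$, let $L^{(i)}_m\in\spl(H)$ act on the $i$-th component by
\[
\zeta^k\mapsto(k+\tfrac12)(k+\tfrac32)\cdots(k+m+\tfrac12)\,\zeta^{k+m},
\]
and by zero on the other components. Then $L^{(i)}_{-1}=z_i$ and $[z,L^{(i)}_m]=(m+1)L^{(i)}_{m-1}$. The Virasoro constraints \cite{K}, in the form given in \cite{G1}, say that $\widehat L^{(i)}_mZ^\circ\in\C Z^\circ$.

Next, let $n=1$ and $g\ge1$. Then $\widehat{\zeta^{2g-1}}Z^\circ/Z^\circ$ is a nonzero multiple of the generating series of descendant integrals with one insertion of $\mathrm{ch}_{2g-1}$ of the Hodge bundle \cite{FP}. Moreover, $\int_{\overline{\mathcal M}_{g,1}}\psi^{g-1}\mathrm{ch}_{2g-1}\ne0$ \cite{F}. So this series depends nontrivially on $t$.

\begin{lem}\label{ann}
Let $a\in\spl(H)$ be homogeneous of degree $m\ge0$ in $\zeta$. If $\widehat aZ^\circ\in\C[\hbar]Z^\circ$, then $a$ is a linear combination of $L^{(1)}_m,\dots,L^{(n)}_m$.
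\end{lem}
\begin{proof}
Recall that the lowest order term of $\pa F^\circ_0/\pa t^i_d$ is $(t^i_0)^{d+2}/(d+2)!$, and that it is the only term without descendants.

Let $m=0$. Then $\widehat a=\sum_d(\al_{dd}q_d)\cdot\na_d$ annihilates $F^\circ_0$. The cubic terms give
\[
\sum_i(\al_{00}t_0)^i\,\frac{(t^i_0)^2}2=\sum_i(\al_{11}\un)^i\,\frac{(t^i_0)^3}6,
\]
so $\al_{00}$ is diagonal. Subtracting a combination of the $L^{(i)}_0$, we may assume that $\al_{00}=0$, and then $\al_{11}\un=0$. If $d$ were the least index with $\al_{dd}\ne0$, the lowest order part of $\widehat aF^\circ_0$ would be $\sum_i(\al_{dd}t_d)^i(t^i_0)^{d+2}/(d+2)!\ne0$. So $a=0$.

Let $m\ge1$. Since $\widehat zZ^\circ=0$, the element $[z,a]$ satisfies the hypothesis in degree $m-1$. By induction, after subtracting a combination of the $L^{(i)}_m$ we may assume that $[z,a]=0$. Then $a=r\zeta^m$ for a matrix $r$ with $r^t=(-1)^{m+1}r$. For $i\ne j$, the coefficient of $\hbar^{-1}t^j_0(t^i_0)^{m+2}$ in $\widehat aZ^\circ/Z^\circ$ is $r_{ij}/(m+2)!$. Hence $r$ is diagonal. For even $m$ this forces $r=0$. For odd $m$, the statement on Hodge integrals gives $r=0$.
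\end{proof}

Let $W$ be the group generated by the permutations of the $n$ components and by the maps $t^i_d\mapsto\omega^{1-d}t^i_d$ on a single component, where $\omega^3=1$. It has order $3^nn!$, and it preserves $Z^\circ$ by the dimension constraint.

\begin{thm}\label{torelli}
Let $B$ and $B'$ be symmetric matrices and let $D$ be a continuous automorphism of $H_+$. Then $Z_B(Dt)=\kappa Z_{B'}(t)$ for some $\kappa\in\C[[\hbar]]$ if and only if $D\in W$ and $B=DB'D^t$.

Consequently, $n$-component KP tau-functions of type C with $\tau(0)=1$, taken modulo $W$, are in bijection with normalized partition functions, taken modulo linear changes of variables, constant factors and genus zero terms of degree at most two.
\end{thm}
\begin{proof}
We have $Z_B(Dt)=\exp(\frac\hbar2\na\cdot D^{-1}BD^{-t}\na)\,[Z^\circ(Dt)]$. This proves sufficiency. It also turns the hypothesis into
\begin{equation}\label{red}
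Z^\circ(Dt)=\kappa Z_C(t),\qquad C=B'-D^{-1}BD^{-t}.
\end{equation}
Setting $t=0$ shows that $\kappa=1+O(\hbar)$. The cubic terms in genus zero give $\sum_i((Dt)^i_0)^3=\sum_i(t^i_0)^3$. A sum of cubes of independent linear forms determines their span, and its Hessian determinant is proportional to their product. So it determines the forms up to order and cube roots of unity. Multiplying $D$ in \eqref{red} on the left by an element of $W$, we may assume that $(Dt)_0=t_0$. We must show that then $D=1$ and $C=0$.

Give $\hbar$ weight $3$ and $t_d$ weight $1-d$. Then $Z^\circ$ has weight $0$, and $\hbar\na_k\na_l$ has weight $k+l+1$. So $Z_C-Z^\circ$ has only terms of positive weight.

We claim that $(Dt)_d-t_d$ involves only the $t_{d'}$ with $d'<d$. Suppose that this holds for all indices less than $d$, where $d\ge1$. The genus zero terms of degree $d+3$ in \eqref{red} then show that
\[
\hbar^{-1}\sum_i\bigl((Dt)^i_d-t^i_d\bigr)(t^i_0)^{d+2}
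\]
has only terms of positive weight. The monomial $\hbar^{-1}t^j_{d'}(t^i_0)^{d+2}$ has weight $d-d'$, and different $i$ give different monomials. This proves the claim.

Suppose that $(D-1,C)\ne0$. Assign weight $k-l$ to $(D-1)_{kl}$ and weight $k+l+1$ to $C_{kl}$. Let $(\al,-\beta)\ne0$ be the part of $(D-1,C)$ of lowest weight $m\ge1$. Let $a$ be the element \eqref{a} with these blocks and with $\sigma=0$; it is homogeneous of degree $m$. The part of \eqref{red} of weight $m$ reads
\[
(\widehat a+v\cdot\na)Z^\circ\in\C[\hbar]Z^\circ,\qquad v=\al(\un\zeta).
\]
In genus zero, the contribution of $\widehat a$ is homogeneous of degree $2$ in $q$, and that of $v\cdot\na$ is homogeneous of degree $1$. Hence $v\cdot\na F^\circ_0=0$, and so $v=0$. By Lemma \ref{ann}, $a=\sum c_iL^{(i)}_m$. But then the $i$-th component of $v$ is $c_i\cdot\frac32\cdot\frac52\cdots(m+\frac32)\,\zeta^{m+1}$. So all $c_i$ vanish and $a=0$, a contradiction.
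\end{proof}

\begin{thebibliography}{DJKM}

\bibitem[ABLR]{ABLR} A.~Arsie, A.~Buryak, P.~Lorenzoni, P.~Rossi, \emph{Semisimple flat F-manifolds in higher genus}, arXiv:2001.05599.

\bibitem[BS]{BS} A.~Buryak, S.~Shadrin, \emph{A remark on deformations of Hurwitz Frobenius manifolds}, arXiv:0912.5114.

\bibitem[CLS]{CLS} G.~Carlet, J.~van de Leur, S.~Shadrin, \emph{Hirota equations and reduced multi-component KP integrability of total descendant potential}, arXiv:2612.47417.

\bibitem[DJKM]{DJKM} E.~Date, M.~Jimbo, M.~Kashiwara, T.~Miwa, \emph{KP hierarchies of orthogonal and symplectic type}, J. Phys. Soc. Japan 50 (1981), 3813--3818.

\bibitem[dWM]{dWM} B.~de Wit, A.~Marshakov, \emph{Electric-magnetic duality and WDVV equations}, Theoret. and Math. Phys. 129 (2001), 1504--1510.

\bibitem[D]{D} B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

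\bibitem[DOSS]{DOSS} P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin, L.~Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, arXiv:1211.4021.

\bibitem[F]{F} C.~Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in: Moduli of curves and abelian varieties, Vieweg, 1999, 109--129.

\bibitem[FP]{FP} C.~Faber, R.~Pandharipande, \emph{Hodge integrals and Gromov--Witten theory}, Invent. Math. 139 (2000), 173--199.

\bibitem[FLS]{FLS} E.~Feigin, J.~van de Leur, S.~Shadrin, \emph{Givental symmetries of Frobenius manifolds and multi-component KP tau-functions}, arXiv:0905.0795.

\bibitem[G1]{G1} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, arXiv:math/0108100.

\bibitem[G2]{G2} A.~Givental, \emph{Semisimple Frobenius structures at higher genus}, arXiv:math/0008067.

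\bibitem[KvdL]{KvdL} V.~Kac, J.~van de Leur, \emph{The $n$-component KP hierarchy and representation theory}, J. Math. Phys. 44 (2003), 3245--3293.

\bibitem[K]{K} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992), 1--23.

\bibitem[KS]{KS} M.~Kontsevich, Y.~Soibelman, \emph{Airy structures and symplectic geometry of topological recursion}, arXiv:1701.09137.

\bibitem[Kr]{Kr} I.~Krichever, \emph{The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories}, Comm. Pure Appl. Math. 47 (1994), 437--475.

\bibitem[Lee]{Lee} Y.-P.~Lee, \emph{Invariance of tautological equations II: Gromov--Witten theory}, J. Amer. Math. Soc. 22 (2009), 331--352.

\bibitem[vdL]{vdL} J.~van de Leur, \emph{Twisted $GL_n$ loop group orbit and solutions of the WDVV equations}, arXiv:nlin/0004021.

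\bibitem[MMM]{MMM} A.~Marshakov, A.~Mironov, A.~Morozov, \emph{WDVV-like equations in $N=2$ SUSY Yang--Mills theory}, Phys. Lett. B 389 (1996), 43--52.

\bibitem[Se]{Se} G.~Segal, \emph{Unitary representations of some infinite dimensional groups}, Comm. Math. Phys. 80 (1981), 301--342.

\bibitem[SZ]{SZ} S.~Shadrin, D.~Zvonkine, \emph{A group action on Losev--Manin cohomological field theories}, arXiv:0909.0800.

\bibitem[T]{T} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012), 525--588.

\bibitem[Ts]{Ts} S.~Tsarev, \emph{The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Math. USSR-Izv. 37 (1991), 397--419.

\bibitem[Z]{Z} V.~Zakharov, \emph{Description of the $n$-orthogonal curvilinear coordinate systems and Hamiltonian integrable systems of hydrodynamic type, I}, Duke Math. J. 94 (1998), 103--139.

\end{thebibliography}

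\end{document}
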